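\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Xc}{\mathbb{X}}
\newcommand{\Pc}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LT}{\mathsf{LT}}

\begin{document}

\title{Higher central extensions without the Mal'tsev condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Everaert showed that a Galois structure satisfying a relative Mal'tsev condition induces a chain of admissible Galois structures, whose coverings are the higher central extensions. Assuming only that extensions are monadic, we give necessary and sufficient conditions for such a chain to exist. When coverings are normal, the whole chain exists as soon as its first step does. This yields higher central extensions in all exact Goursat categories, and a complete answer for congruence modular varieties. Without normality, the chain can break off after any number of steps.
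\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Galois structure} $\Gamma=(\Cc,\Xc,I,\eta,\E)$ \cite{Jan,JK97} we mean a category $\Cc$, a full replete reflective subcategory $\Xc$ with reflector $I$ and unit $\eta$, and a class $\E$ of morphisms of $\Cc$, called \emph{extensions}, subject to the following axioms:
\begin{itemize}
\item[(E1)] isomorphisms are extensions;
\item[(E2)] pullbacks of extensions along arbitrary morphisms exist and are extensions;
\item[(E3)] composites of extensions are extensions;
\item[(G)] $I$ sends extensions to extensions.
\end{itemize}
The extensions with codomain $B$ span a full subcategory $(\Cc\downarrow B)$ of $\Cc/B$, whose objects we often name by their domains. An extension $p\colon E\to B$ is \emph{monadic} if $p^*\colon(\Cc\downarrow B)\to(\Cc\downarrow E)$ is monadic. An extension $f\colon A\to B$ is a \emph{trivial covering} if $A\to B\times_{IB}IA$ is invertible, and a \emph{covering} if $p^*f$ is a trivial covering for some monadic $p$. It is \emph{normal} if one can take $p=f$. Finally, $\Gamma$ is \emph{admissible} if $I$ inverts the projection $B\times_{IB}X\to X$ for every object $B$ and every extension $X\to IB$ in $\Xc$.

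Let $\Cc_1$ be the category whose objects are the extensions and whose morphisms are the commutative squares. Let $\Xc_1$ be its full subcategory of coverings. Let $\E^1$ be the class of \emph{double extensions}, the squares of extensions whose comparison morphism to the pullback is an extension too. We say that $\Gamma_1$ \emph{exists} if $\Xc_1$ is reflective in $\Cc_1$ and the reflector $I_1$ preserves $\E^1$, so that these data form a Galois structure $\Gamma_1$. One then puts $\Gamma_{n+1}=(\Gamma_n)_1$ for as long as this makes sense, starting from $\Gamma_0=\Gamma$. The pairs $(\Cc_n,\E^n)$ are defined for all $n$ in any case, and the objects of $\Cc_n$ are the \emph{$n$-fold extensions}. For the abelianisation of groups, $\Xc_1$ consists of the central extensions and $\Xc_2$ of G.~Janelidze's double central extensions \cite{JanDouble}.

The existence of all the $\Gamma_n$ was proved in \cite{EGV} for Birkhoff subcategories of semi-abelian categories. Everaert \cite[Theorem 3.10]{Ev} derived it from the four conditions
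\begin{itemize}
\item[(E4)] $gf\in\E$ implies $g\in\E$;
\item[(E5)] split epimorphisms in $\Cc_1$ are double extensions;
\item[(M)] all extensions are monadic;
\item[(B)] the naturality square of $\eta$ at any extension is a double extension.
\end{itemize}
Under them, each $\Gamma_n$ is admissible, satisfies (M) and has only normal coverings. For the regular epimorphisms of a regular category, (E5) is the Mal'tsev property. Everaert observed that his conditions are not necessary. Since then, a variant for homological categories has been developed in \cite{DA}, and racks and quandles, which do not satisfy (E5), have been treated in \cite{RenI,RenII}. Renaud and Van der Linden \cite{RV} study chains satisfying (B) at every level over an arbitrary exact category. They point out that they have no general result passing (B) from one level to the next, and verify it in the examples.

Our aim is to determine exactly when the chain exists. If $\Gamma$ is admissible and satisfies (M), we call the supremum of those $n$ for which $\Gamma_1,\dots,\Gamma_n$ exist and are admissible the \emph{height} of $\Gamma$. Consider the condition
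\begin{itemize}
\item[(R)] $I$ preserves the pullback of two extensions whenever one of them is a split epimorphism,
\end{itemize}
which has been studied in \cite{Gran,BR,Ev}. We prove that \emph{the $\Gamma_n$ $(n\geq0)$ all exist, are admissible, satisfy} (M) \emph{and have only normal coverings if, and only if, $\Gamma$ is admissible and satisfies} (M) \emph{and} (R) (Theorem \ref{normal}). These are the hypotheses under which \cite[Theorem 2.8]{Ev} constructs the single reflector $I_1$. They follow from (E4), (E5), (M) and (B) by \cite[Propositions 3.6 and 3.7]{Ev}. As a consequence, every Birkhoff subcategory of an exact Goursat category has infinite height, and in a precise sense this characterises Goursat categories (Corollary \ref{goursat}). We also determine the height of every subvariety of a congruence modular variety (Theorem \ref{modular}).

Normality is not needed for a complete answer. Theorem \ref{general} computes the height of any admissible $\Gamma$ satisfying (M) in terms of $I$ alone. For varieties, the height is at least $n$ precisely when $I$ preserves the limits of the boundaries of $k$-fold extensions with projective vertices, for $k\leq n+1$ (Theorem \ref{varieties}). This list of conditions cannot be truncated: every positive integer is the height of a subvariety satisfying (E4), (M) and (B) (Theorem \ref{hierarchy}).

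Three earlier ideas enter the general theory. Constructing $I_1$ by descent goes back to \cite{JK97}; see also \cite{BR,Ev}. Our notion of local stability is modelled on the criterion of Carboni, Janelidze, Kelly and Par\'e \cite{CJKP} for the existence of monotone-light factorisations. The description of higher coverings in Lemma \ref{next} is a form of the symmetric description given in \cite{RV} for chains satisfying (B).

\section{Higher extensions and descent}

\emph{In this section, $\E$ is a class of morphisms of $\Cc$ satisfying} (E1)--(E3).

\medskip

We first set up notation for cubes; compare \cite{EGoV}. Let $K$ be a non-empty down-closed family of subsets of $[n]=\{1,\dots,n\}$. A diagram $A$ of shape $K$ has morphisms $A_S\to A_T$ for $T\subseteq S$ in $K$. We call it a \emph{$K$-extension} if, for each non-empty $S\in K$, the limit $M_SA=\lim_{T\subsetneq S}A_T$ exists and $A_S\to M_SA$ is an extension. If $K$ is obtained from a down-closed $K'\neq\emptyset$ by adding one set $S$, then
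\[
\lim\nolimits_KA=\lim\nolimits_{K'}A\times_{M_SA}A_S.
\]
By induction, a $K$-extension has a limit $LA$, and its projection to the limit over any non-empty down-closed subfamily is an extension.

A morphism $A\to B$ of $K$-extensions is a \emph{refinement} of $B$ if $A_\emptyset\to B_\emptyset$ and all the morphisms $A_S\to M_SA\times_{M_SB}B_S$ are extensions. Equivalently, it is a $K^+$-extension, where $K^+$ consists of the sets $S$ and $S\cup\{n+1\}$ for $S\in K$. Refinements are thus defined like Reedy fibrations and have the usual formal properties. They satisfy (E1)--(E3), their pullbacks are pointwise, and $L$ sends them to extensions and preserves their pullbacks. By induction on $n$, the category $\Cc_n$ is that of $K$-extensions for $K$ the power set of $[n]$, and $\E^n$ is the class of refinements.

Let $\Pc_n$ ($n\geq1$) be the category of $K$-extensions for $K$ the family of \emph{proper} subsets of $[n]$. Thus $\Pc_1=\Cc$, and $\Pc_2$ consists of cospans of extensions. For $q\colon Q'\to Q$ in $\Pc_n$ we abbreviate $(Lq)^*$ to $q^*$. The definitions give the following descriptions.
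\begin{itemize}
\item[(C1)] An object of $\Cc_n$ is a pair $(Q,A)$, with \emph{boundary} $Q\in\Pc_n$ and $A\in(\Cc\downarrow LQ)$. A morphism $(Q',A')\to(Q,A)$ is a pair $(q,k)$ with $q\colon Q'\to Q$ and $k\colon A'\to q^*A$ over $LQ'$. It lies in $\E^n$ when $q$ is a refinement and $k$ is an extension.
\item[(C2)] An object of $\Pc_{n+1}$ consists of an object $(Q,B)$ of $\Cc_n$ and a refinement $q\colon Q'\to Q$. Its limit is $q^*B$. A refinement of it consists of a morphism $(Q_1,B_1)\to(Q,B)$ in $\E^n$ and a refinement $Q_1'\to Q_1\times_QQ'$.
\end{itemize}

An extension $p\colon E\to B$ is monadic if, and only if, $p^*$ induces an equivalence between $(\Cc\downarrow B)$ and the category of objects of $(\Cc\downarrow E)$ equipped with descent data for $p$ \cite{JT}. Then $p^*$ is faithful and reflects isomorphisms. The next lemma will replace the cancellation property (E4).

\begin{lemma}\label{local}
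Assume {\rm(M)}. Let $p\colon E\to B$ be an extension and $h\colon A\to C$ a morphism in $(\Cc\downarrow B)$. If $p^*h$ is an extension, then so is $h$.
\end{lemma}
\begin{proof}
The extension $p^*h$ is the pullback of $h$ along the projection $p'\colon p^*C\to C$, so it carries a descent datum for $p'$. Since $p'$ is monadic, there are an extension $h'\colon A'\to C$ and an isomorphism $p^*A\cong p^*A'$ over $p^*C$ which respects the descent data for $p'$. The kernel pair of $p'$ is a pullback of that of $p$, so this isomorphism also respects the descent data for $p$. As $A'$ lies in $(\Cc\downarrow B)$ by (E3), it descends to an isomorphism $A\cong A'$. The latter identifies $h$ with $h'$, because $p^*$ is faithful.
\end{proof}

\begin{lemma}\label{Mup}
If $(\Cc,\E)$ satisfies {\rm(M)}, then so does each $(\Cc_n,\E^n)$.
\end{lemma}
\begin{proof}
It is enough to treat $n=1$. Let $(p_1,p_0)$ be a double extension from $e\colon E_1\to E_0$ to $b\colon B_1\to B_0$. An object of $(\Cc_1\downarrow b)$ consists of objects $A_i\in(\Cc\downarrow B_i)$ and an extension $A_1\to b^*A_0$ over $B_1$. Pullbacks being pointwise, a descent datum for $(p_1,p_0)$ consists of descent data $C_i$ for $p_i$ and a morphism of descent data $C_1\to e^*C_0$ which is an extension.

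By (M) we may write $C_i=p_i^*A_i$. Then $e^*C_0=p_1^*b^*A_0$, and the given morphism is $p_1^*k$ for a unique $k\colon A_1\to b^*A_0$. By Lemma \ref{local}, $k$ is an extension. So every descent datum is effective. The two components of a morphism of descent data descend uniquely. They commute with the morphisms $k$ because $p_1^*$ is faithful.
\end{proof}

\section{Reflectiveness and admissibility}

\emph{From now on until Theorem \ref{normal}, $\Gamma$ is an admissible Galois structure satisfying} (M).

\medskip

A morphism $u\colon A\to A'$ in $(\Cc\downarrow B)$ is a \emph{trivialisation} if $A'$ is a trivial covering of $B$ and $Iu$ is invertible. By admissibility, $A\to T_BA=B\times_{IB}IA$ is one. The trivialisations are exactly the reflections of $(\Cc\downarrow B)$ onto the trivial coverings. We shall use four facts.
\begin{itemize}
\item[(T1)] Trivial coverings are stable under arbitrary pullbacks, and $I$ preserves these pullbacks \cite[Proposition 2.4]{JK97}.
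\item[(T2)] If a morphism $k$ of $(\Cc\downarrow B)$ is an extension, then so is $T_Bk$, being a pullback of $Ik$.
\item[(T3)] Such an extension $k\colon A\to C$ is a trivial covering if, and only if, $A\to C\times_{T_BC}T_BA$ is invertible, because this pullback is $C\times_{IC}IA$. In particular, $k$ is a trivial covering when $A$ and $C$ are trivial coverings of $B$.
\item[(T4)] For $p\colon E\to B$, the functor $I$ preserves the pullback $E\times_BA$ if, and only if, $p^*A\to p^*T_BA$ is a trivialisation. Indeed, by (T1), $p^*T_BA$ is a trivial covering with reflection $IE\times_{IB}IA$.
\end{itemize}

Fix $n\geq1$ and $Q\in\Pc_n$. A statement holds for \emph{sufficiently fine} $r$ if there is a refinement $q\colon Q'\to Q$ such that it holds for all $r=qq'$ with $q'$ a refinement of $Q'$. By (E2) and (E3) for refinements, finitely many such statements hold simultaneously for sufficiently fine $r$.

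\begin{definition}
An $n$-fold extension $(Q,A)$ is
\begin{itemize}
\item \emph{locally trivial} if $q^*A$ is a trivial covering for some refinement $q$ of $Q$;
\item \emph{stable} if $I$ preserves the pullback $LQ'\times_{LQ}A$ for every refinement $Q'\to Q$;
\item \emph{locally stable} if $(Q',q^*A)$ is stable for some refinement $q\colon Q'\to Q$.
\end{itemize}
A morphism $u\colon A\to\bar A$ in $(\Cc\downarrow LQ)$ is a \emph{local trivialisation} if $r^*u$ is a trivialisation for sufficiently fine $r$.
\end{definition}

We write $\LT_n$ for the full subcategory of $\Cc_n$ of locally trivial objects. Note that $\LT_1=\Xc_1$. By (T1), if $(Q,C)$ is locally trivial then $r^*C$ is a trivial covering for sufficiently fine $r$, and $(Q_1,g^*C)$ is locally trivial for every $g\colon Q_1\to Q$.

\begin{lemma}\label{loctriv}
An $n$-fold extension $(Q,A)$ has a local trivialisation if, and only if, it is locally stable. If $u\colon A\to\bar A$ is one, then:
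\begin{enumerate}
\item $p^*u$ is a local trivialisation for every refinement $p$ of $Q$;
\item $(1_Q,u)$ is a reflection of $(Q,A)$ into $\LT_n$;
\item $(Q,A)$ is stable if, and only if, $\bar A$ is a trivial covering of $LQ$, and in that case $u$ is a trivialisation.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(qq')^*u$ is a trivialisation for all refinements $q'$, then $q^*A$ is stable by (T4).

Conversely, suppose that $q^*A$ is stable, with $q\colon Q'\to Q$, and let $t\colon q^*A\to C$ be its trivialisation. The projections $\pi_1,\pi_2\colon Q'\times_QQ'\to Q'$ are refinements. Hence $\pi_1^*t$ and $\pi_2^*t$ are trivialisations of the same object, and they differ by a unique isomorphism $\xi\colon\pi_1^*C\to\pi_2^*C$. The two sides of the cocycle identity for $\xi$ are morphisms between trivial coverings of $L(Q'\times_QQ'\times_QQ')$. They agree after composition with a pullback of $t$, which is again a trivialisation, so they are equal. Since $L$ preserves these pullbacks, $\xi$ is a descent datum for $Lq$, and $t$ is a morphism of descent data. By (M), $t$ is isomorphic to $q^*u$ for some $u\colon A\to\bar A$. This $u$ is a local trivialisation because $q^*A$ is stable.

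For (1), pull back along $p$ a refinement witnessing that $u$ is a local trivialisation.

For (2), note first that $(Q,\bar A)$ is locally trivial. A morphism from $(Q,A)$ to a locally trivial $(Q_1,C_1)$ consists of some $g\colon Q\to Q_1$ and some $A\to g^*C_1$ over $LQ$. So it suffices to factor uniquely through $u$ any $h\colon A\to C$ over $LQ$ with $(Q,C)$ locally trivial. For sufficiently fine $r$ there is a unique $k\colon r^*\bar A\to r^*C$ with $k\circ r^*u=r^*h$. The same uniqueness holds for the refinement $r\pi_1=r\pi_2$, where $\pi_1,\pi_2$ is the kernel pair of $r$. Hence $\pi_1^*k=\pi_2^*k$, and $k=r^*\bar h$ for some $\bar h$. Faithfulness of $r^*$ gives both $\bar hu=h$ and the uniqueness of $\bar h$.

For (3), if $(Q,A)$ is stable, then its trivialisation is a local trivialisation by (T4), hence isomorphic to $u$ by (2). Conversely, suppose that $\bar A$ is a trivial covering. For each refinement $p$, the morphism $p^*u$ is a reflection into $\LT_n$ by (1) and (2), and its codomain is a trivial covering. It is therefore a trivialisation, and (T4) applies.
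\end{proof}

\begin{proposition}\label{step}
The following conditions are equivalent:
\begin{enumerate}
\item $\LT_n$ is reflective in $\Cc_n$ and forms, together with $\E^n$, an admissible Galois structure;
\item every $n$-fold extension is locally stable.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1). The objects $(Q_1,LQ_1)$ are locally trivial, and the morphisms $(Q,A)\to(Q_1,LQ_1)$ correspond to the morphisms $Q\to Q_1$. By the Yoneda lemma, the reflection of $(Q,A)$ is invertible on boundaries, so we may write it as $(1_Q,u)\colon(Q,A)\to(Q,\bar A)$. For any refinement $r\colon Q'\to Q$, the morphism $(Q',r^*\bar A)\to(Q,\bar A)$ lies in $\E^n$ and in $\LT_n$. Its pullback along $(1_Q,u)$ has domain $(Q',r^*A)$. Admissibility therefore says that $(1_{Q'},r^*u)$ is a reflection into $\LT_n$. For sufficiently fine $r$ the codomain $r^*\bar A$ is a trivial covering, and then $r^*u$ is a trivialisation. So $u$ is a local trivialisation, and (2) follows from Lemma \ref{loctriv}.

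Assume (2). By Lemma \ref{loctriv}, $\LT_n$ is reflective and the units are local trivialisations. Let $(q,k)\colon(Q',A')\to(Q,A)$ be in $\E^n$. Its reflection is $(q,\bar k)$, where $\bar k\colon\bar A'\to q^*\bar A$ is induced by $k$. Both $A'\to\bar A'$ and $q^*A\to q^*\bar A$ are local trivialisations. For sufficiently fine $r$, then, $r^*\bar k$ is obtained by trivialising $r^*k$, and is an extension by (T2). By Lemma \ref{local}, $\bar k$ is an extension. This proves (G).

For admissibility, let $(q,k)\colon(Q',C)\to(Q,\bar A)$ be in $\E^n$, with $(Q',C)$ locally trivial. Its pullback along the unit has domain $(Q',D)$, where
\[
D=q^*A\times_{q^*\bar A}C.
\]
It suffices to show that the projection $v\colon D\to C$ is a local trivialisation. For sufficiently fine $r$, the morphism $r^*q^*u$ is a trivialisation and $r^*C$ is a trivial covering. Then $r^*k$ is a trivial covering by (T3), so $I$ preserves the pullback defining $r^*D$ by (T1). Since $I$ inverts $r^*q^*u$, it inverts $r^*v$. Thus $r^*v$ is a trivialisation.
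\end{proof}

\begin{lemma}\label{next}
If the conditions of Proposition \ref{step} hold, then the coverings of the resulting Galois structure are the objects of $\LT_{n+1}$.
\end{lemma}
\begin{proof}
Let $\varphi=(q,k)\colon(Q',A)\to(Q,B)$ be in $\E^n$. It is a trivial covering for the new Galois structure if, and only if, the morphism
\[
c\colon A\to q^*B\times_{q^*\bar B}\bar A
\]
of $(\Cc\downarrow LQ')$ is invertible. By (M), this may be tested after applying $r^*$, for any refinement $r$ of $Q'$. For sufficiently fine $r$, the morphism $r^*c$ is the one which (T3) associates with $r^*k$. In view of (T1), $\varphi$ is therefore a trivial covering precisely when $r^*k$ is a trivial covering for $\Gamma$ for some refinement $r$.

By Lemma \ref{Mup}, $\varphi$ is a covering if, and only if, its pullback along some $(Q_1,B_1)\to(Q,B)$ in $\E^n$ is a trivial covering. By the above, this means that for some refinement $Q_1'\to Q_1\times_QQ'$ the pullback of $k$ along
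\[
LQ_1'\times_{LQ_1}B_1\to LQ'\times_{LQ}B
\]
is a trivial covering for $\Gamma$. By (C2), this is the definition of $\varphi\in\LT_{n+1}$.
\end{proof}

\section{Higher central extensions}

Starting from $\Xc_1=\LT_1$ and applying Proposition \ref{step} and Lemma \ref{next} alternately, we obtain the general criterion.

\begin{theorem}\label{general}
Let $\Gamma$ be admissible and satisfy {\rm(M)}. Then $\Gamma_1,\dots,\Gamma_n$ exist and are admissible if, and only if, every $k$-fold extension with $1\leq k\leq n$ is locally stable. In that case they satisfy {\rm(M)}, and $\Xc_k=\LT_k$ for $1\leq k\leq n+1$. \qed
\end{theorem}

We now show that all these conditions follow from (R), which says that the extensions that are split epimorphisms are stable.

\begin{lemma}\label{Rup}
If $\Gamma$ satisfies {\rm(R)}, then its coverings are normal, and $\Gamma_1$ exists, is admissible and satisfies {\rm(M)} and {\rm(R)}.
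\end{lemma}
\begin{proof}
Let $x\colon X_1\to X_0$ be an extension. The projection $x^*x\colon X_1\times_{X_0}X_1\to X_1$ is split by the diagonal, so it is stable. Hence $x$ is locally stable. By Theorem \ref{general}, $\Gamma_1$ exists, is admissible and satisfies (M). Write $\bar x\colon\bar X_1\to X_0$ for $I_1x$, and put
\[
Nx=X_1\times_{X_0}X_1,\qquad \Theta x=X_1\times_{X_0}\bar X_1.
\]
By Lemma \ref{loctriv}(1) and (3), $Nx\to\Theta x$ is a trivialisation over $X_1$. If $x$ is a covering, this morphism is invertible, so $x$ is normal. In general it gives an isomorphism
\begin{equation}\label{theta}
\Theta x\cong X_1\times_{IX_1}INx,
\end{equation}
natural in $x\in\Cc_1$.

Let $f\colon a\to b$ and $g\colon c\to b$ be double extensions, with $g$ a split epimorphism in $\Cc_1$, and let $d=a\times_bc$. Then $D_1=A_1\times_{B_1}C_1$ and $Nd=Na\times_{Nb}Nc$. The morphism $Nf$ is the composite
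\[
A_1\times_{A_0}A_1\to A_1\times_{B_0}B_1\to B_1\times_{B_0}B_1
\]
of pullbacks of the extensions $A_1\to A_0\times_{B_0}B_1$ and $A_1\to B_1$. So $Nf$ is an extension, and likewise $Ng$. Moreover $C_1\to B_1$ and $Ng$ are split epimorphisms. By (R), $I$ preserves both pullbacks $D_1$ and $Nd$. Since limits commute with limits, \eqref{theta} shows that the canonical morphism
\[
\Theta d\to\Theta a\times_{\Theta b}\Theta c=D_1\times_{D_0}(\bar A_1\times_{\bar B_1}\bar C_1)
\]
is invertible. This morphism is the image under $d^*$ of the comparison $\bar d\to\bar a\times_{\bar b}\bar c$, which is a morphism of $(\Cc\downarrow D_0)$ because $I_1g\in\E^1$. By (M), the comparison is invertible. Thus $\Gamma_1$ satisfies (R).
\end{proof}

\begin{theorem}\label{normal}
For an arbitrary Galois structure $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is admissible and satisfies {\rm(M)} and {\rm(R)};
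\item $\Gamma$ is admissible, satisfies {\rm(M)} and has only normal coverings, and $\Gamma_1$ exists and is admissible;
\item for every $n\geq0$, $\Gamma_n$ exists, is admissible, satisfies {\rm(M)} and has only normal coverings.
\end{enumerate}
When they hold, every $\Gamma_n$ satisfies {\rm(R)}.
\end{theorem}
\begin{proof}
Lemma \ref{Rup} and induction give (1)$\Rightarrow$(3) and the last claim, and (3)$\Rightarrow$(2) is clear. Assume (2), and let $g\colon C\to B$ be an extension with a section. By Theorem \ref{general} and Lemma \ref{loctriv}, $g$ has a local trivialisation, with codomain a covering $\bar g$. This covering inherits a section $s$ from $g$. As $\bar g$ is normal, $\bar g\cong s^*\bar g^*\bar g$ is a trivial covering by (T1). By Lemma \ref{loctriv}(3), $g$ is stable. This proves (R).
\end{proof}

In varieties, Theorem \ref{general} takes a simpler form. Our varieties are finitary and have finitely many sorts. In a variety, or more generally in an exact category, we always take for $\E$ the regular epimorphisms, so that (M) holds. We call a diagram \emph{projective} if all its vertices are projective. By induction on the vertices, morphisms out of a projective $K$-extension lift along refinements, and in a variety every $K$-extension has a projective refinement.

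\begin{theorem}\label{varieties}
Let $\Xc$ be a subvariety of a variety $\Cc$ such that $\Gamma$ is admissible. Then $\Gamma$ has height at least $n$ if, and only if, $I$ preserves the limit of every projective object of $\Pc_k$, for $2\leq k\leq n+1$.
\end{theorem}
\begin{proof}
Fix $k\geq1$. All $k$-fold extensions are locally stable if, and only if, those with projective boundary are stable. Sufficiency holds because projective refinements exist. For necessity, let $Q$ be projective and $A\to\bar A$ a local trivialisation. Some refinement of $Q$ pulls $\bar A$ back to a trivial covering. That refinement has a section, so $\bar A$ is itself a trivial covering, and Lemma \ref{loctriv}(3) applies.

For $Q$ projective, consider the comparison
\begin{equation}\label{comp}
I(LQ'\times_{LQ}A)\to ILQ'\times_{ILQ}IA,
\end{equation}
where $Q'\to Q$ is a refinement and $A\in(\Cc\downarrow LQ)$. Reflexive coequalisers in $\Cc$ and $\Xc$ are computed on underlying sets. Hence both sides preserve them, in each of the variables $LQ'$ and $A$ over $LQ$. Now $A$ is a reflexive coequaliser of projective objects of $\Cc$ which map onto $LQ$. Similarly, if $Q_0\to Q'$ and $Q_1\to Q_0\times_{Q'}Q_0$ are projective refinements, then $LQ'$ is the reflexive coequaliser of $LQ_1\rightrightarrows LQ_0$. So \eqref{comp} is always invertible as soon as it is so for projective $Q'$ and $A$.

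By (C2), such data $(Q'\to Q,A)$ are exactly the projective objects $P$ of $\Pc_{k+1}$. The domain of \eqref{comp} is $ILP$. If $I$ preserves the limits of the projective objects of $\Pc_k$, as it trivially does for $k=1$, then the codomain is the limit of $IP$. The result follows from Theorem \ref{general} by induction on $n$.
\end{proof}

\section{Examples}

\subsection{Goursat categories}

A regular category is \emph{Goursat} if $RSR=SRS$ for any two equivalence relations on an object \cite{CKP}. The Goursat varieties are the $3$-permutable ones. Those which are not Mal'tsev violate (E5). Recall that a \emph{Birkhoff} subcategory is a full reflective one closed under subobjects and regular quotients.

\begin{corollary}\label{goursat}
Every Birkhoff subcategory of an exact Goursat category satisfies the conditions of Theorem \ref{normal}. Conversely, let $\Cc$ be exact with pushouts, and suppose that every Birkhoff subcategory of every coslice $D/\Cc$ is admissible and has height at least $1$. Then $\Cc$ is Goursat.
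\end{corollary}

As coslices of exact Goursat categories are again such, this is a characterisation.

\begin{proof}
In an exact Goursat category, Birkhoff subcategories are admissible by \cite[Theorem 3.4]{JK94}, and their reflectors preserve pullbacks of split epimorphisms along regular epimorphisms by \cite[Corollary 2.2]{GR}.

For the converse, let $\beta\colon D\to W$ be a regular epimorphism. Then $W/\Cc$ is a Birkhoff subcategory of $D/\Cc$, with reflector the pushout functor $\beta_!$. Every extension onto the initial object $D$ splits, so all coverings of $D$ are trivial. By Theorem \ref{general} and Lemma \ref{loctriv}(3), all extensions onto $D$ are stable. This says that $\beta_!$, as a functor from split epimorphisms over $D$ with chosen section to those over $W$, preserves binary products. By \cite[Theorem 1.4]{GR}, a regular category with pushouts in which this holds for all $\beta$ is Goursat.
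\end{proof}

\subsection{Congruence modular varieties}

Let $\Xc$ be a subvariety of a congruence modular variety $\Cc$. Then $\Gamma$ is admissible \cite[Theorem 3.4]{JK94}. Write $\theta_A$ for the kernel of $\eta_A$. We use Gumm's Shifting Lemma \cite{Gumm}: if congruences $R,S,T$ satisfy $R\wedge S\leq T$, and
\[
x\,(R\wedge T)\,y,\qquad x\,S\,t,\qquad y\,S\,z,\qquad t\,R\,z,
\]
then $t\,T\,z$. The way we combine it with a section is adapted from \cite{GR}.

\begin{lemma}\label{injective}
Let $D=A\times_BC$, where $f\colon A\to B$ is surjective and $g\colon C\to B$ has a section $s$. Then $ID\to IA\times_{IB}IC$ is injective.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\gamma$ be the kernels of the projections to $A$ and $C$, and put $\theta=\theta_D$. By modularity, the kernel of $D\to IA\times IC$ is
\[
(\alpha\vee\theta)\wedge(\gamma\vee\theta)=\theta\vee(\alpha\wedge(\gamma\vee\theta)).
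\]
So let $w=(d_0,\dots,d_m)$ be a sequence whose steps lie alternately in $\gamma$ and in $\theta$, with $d_0\,\alpha\,d_m$. We must show that $d_0\,\theta\,d_m$.

Let $W\leq D^{m+1}$ be the algebra of all sequences with the same pattern of steps. Consider on $W$ the congruences $R$ (equal first terms), $S$ (termwise $\alpha$-related) and $T$ ($\theta$-related last terms). Two sequences related by $R\wedge S$ are termwise $\theta$-related. This follows by induction along the sequences, using transitivity at a $\theta$-step, and the Shifting Lemma with $\alpha\wedge\gamma=0$ at a $\gamma$-step. Hence $R\wedge S\leq T$.

The endomorphism $\rho(a,c)=(a,sfa)$ of $D$ preserves $\gamma$ and $\theta$, so it acts on $W$. Let $w_0$ be the constant sequence at $d_0$. Since $\rho d_0=\rho d_m$, we have $\rho w\,(R\wedge T)\,\rho w_0$. Also $\rho w\,S\,w$, $\rho w_0\,S\,w_0$ and $w\,R\,w_0$. The Shifting Lemma gives $w\,T\,w_0$.
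\end{proof}

\begin{theorem}\label{modular}
For a subvariety of a congruence modular variety, all coverings are normal. The height is infinite if
\begin{equation}\label{perm}
\theta_A\circ R\circ\theta_A=\theta_A\vee R
\end{equation}
for every algebra $A$ and every congruence $R$ on $A$, and it is $0$ otherwise.
\end{theorem}
\begin{proof}
Coverings are pullback-stable. For normality it thus suffices to show that a covering $g\colon C\to B$ with a section is trivial. Choose a surjection $p\colon E\to B$ such that $D=E\times_BC$ is a trivial covering of $E$.

If $gc=gc'=pe$ and $c\,\theta_C\,c'$, then $(e,c)\,\theta_D\,(e,c')$ by Lemma \ref{injective}, whence $c=c'$. So $C\to B\times_{IB}IC$ is injective. If $gc=pe$ and $e\,\theta_E\,e'$, then by triviality $(e,c)\,\theta_D\,(e',c')$ for some $c'$. Thus $c\,\theta_C\,c'$ and $gc'=pe'$. Since $\theta_B$ is the transitive closure of $p(\theta_E)$, repeating this step shows that $C\to B\times_{IB}IC$ is surjective.

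By Theorem \ref{normal}, it remains to prove that (R) is equivalent to \eqref{perm}. Note that \eqref{perm} says that the image of $R$ in $IA\times IA$ is transitive. This follows from (R), since $I(R\times_AR)\to IR\times_{IA}IR$ is then surjective.

Conversely, assume \eqref{perm} and take the notation of Lemma \ref{injective}. Let $a\in A$ and $c\in C$ satisfy $fa\,\theta_B\,gc$, and choose elements $d=(a,c_1)$ and $d'=(a_1,c)$ of $D$. The kernel of $D\to B$ is $\alpha\circ\gamma$. Hence $(d,d')$ lies in $\theta\vee(\alpha\circ\gamma)=\theta\circ\alpha\circ\gamma\circ\theta$, say
\[
d\,\theta\,d_1\,\alpha\,d_2\,\gamma\,d_3\,\theta\,d'.
\]
The image of $d_2$ in $IA\times IC$ is $(\eta_Aa,\eta_Cc)$. So the injection of Lemma \ref{injective} is surjective, and (R) holds.
\end{proof}

\begin{example}
Condition \eqref{perm} holds whenever $\Xc$ is Mal'tsev, because reflexive relations in $\Xc$ are then transitive. This applies to the subvariety of abelian algebras \cite{FM}. Thus higher central extensions relative to abelianisation exist in every congruence modular variety.
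\end{example}

\begin{example}
Distributive lattices have height $0$ in the variety of lattices. Let $A$ be the diamond $M_3$ with a new top and a new bottom adjoined, and let $R$ be the kernel of the retraction $A\to M_3$ which sends these to the old top and bottom. Then $IA$ is a three-element chain. The image of $R$ relates its middle element to both ends, but does not relate the two ends.
\end{example}

\subsection{Orbits of free actions}

The remaining examples rest on one observation.

\begin{lemma}\label{orbits}
Let $G$ be an object of $\Pc_k$ in the category of groups, acting naturally on a diagram of sets $U$ of the same shape. If each $G_S$ acts freely on $U_S$, then $(\lim U)/(\lim G)\to\lim(U/G)$ is bijective.
\end{lemma}
\begin{proof}
Two compatible families with the same orbits differ by unique elements $g_S\in G_S$, and uniqueness makes these compatible. This proves injectivity. Given a compatible family of orbits, we choose representatives by induction on $|S|$. The image in $M_SU$ of any representative at $S$ differs from the earlier choices by an element of $M_SG$, by the argument just given. Lifting this element to $G_S$ corrects the representative.
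\end{proof}

\begin{example}
Theorem \ref{varieties} gives a short proof that the chain exists for racks and for quandles, with $I$ the connected component functor; this is the situation of \cite{RenI,RenII,RV}. Here $\Gamma$ is admissible, and $IA$ is the set of orbits of a natural action of a group $G(A)$ which is free when $A$ is free \cite{RenI}. (One takes $G=\mathrm{Pth}$ for racks and $G=\mathrm{Pth}^\circ$ for quandles.) The action is then also free on retracts of free algebras.

Any functor $G$ to groups sends projective $k$-fold extensions to $k$-fold extensions. Indeed, a projective $k$-fold extension is a split epimorphism between projective $(k-1)$-fold extensions, and (E5) holds for groups in all dimensions \cite[Lemma 3.4]{Ev}; so the claim follows by induction. Given a projective $Q\in\Pc_k$, complete it to a projective $k$-fold extension. We find that $GQ\in\Pc_k$ and that $G(LQ)\to L(GQ)$ is surjective. By Lemma \ref{orbits}, $I$ preserves $LQ$.
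\end{example}

\subsection{Chains of finite height}

A \emph{bipointed set} is a set $X$ with a pair $v=(v_0,v_1)\in X^2$. Extensions of bipointed sets are the surjections. The following lemma is proved by dimension shifting along a Godement-type embedding.

\begin{lemma}\label{functor}
For each $n\geq1$ there is a functor $\Phi$ from bipointed sets to abelian groups which preserves directed unions as colimits and sends $m$-fold extensions to $m$-fold extensions for $m\leq n+1$, but has the following property. If $Z$ is the $(n+2)$-cube with $Z_S=\{0,1\}^S$, bipointed by the two constant functions, then $\Phi Z_{[n+2]}\to M_{[n+2]}\Phi Z$ is not surjective.
\end{lemma}
\begin{proof}
For an $m$-cube $G$ of abelian groups, let $H^*(G)$ be the cohomology of its total complex, which has $\bigoplus_{|S|=m-j}G_S$ in degree $j$. For $m\geq1$, the group $H^1(G)$ is the cokernel of $G_{[m]}\to M_{[m]}G$. If $G$ is an $m$-fold extension, then $H^j(G)=0$ for $j\geq1$. This follows by induction, because $G$ is a surjection of $(m-1)$-cubes whose kernel is an $(m-1)$-fold extension with the same cohomology as $G$.

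We first work with finite bipointed sets. Any functor $\Psi$ from these to abelian groups embeds in
\[
J\Psi(X)=\prod_{u\colon X\to Y}\Psi(Y),
\]
where $Y$ runs through a skeleton. We claim that $J\Psi$ sends every $m$-fold extension $X$ to an $m$-fold extension. Each $X_{S\cup T}\to X_S\times_{X_{S\cap T}}X_T$ is surjective. So if $u\colon X_{[m]}\to Y$ factors through the quotients $X_S$ and $X_T$, it factors through $X_{S\cap T}$. There is therefore a least $S_u$ such that $u$ factors through $X_{S_u}$. The cube $J\Psi X$ is the product, over all $u$, of the cubes which are constant at $\Psi(Y)$ on the sets $S\supseteq S_u$ and zero elsewhere. In such a cube $G$, each $G_S\to M_SG$ is invertible or has codomain zero. This proves the claim.

Let $\Psi_0(X,v)$ be $\Z$ if $v_0=v_1$ and $0$ otherwise, with identities as the non-zero transition maps, and put $\Psi_{k+1}=J\Psi_k/\Psi_k$. For every $m$-fold extension $X$, the long exact sequences give
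\[
H^1(\Psi_{n+1}X)\cong H^2(\Psi_nX)\cong\dots\cong H^{n+2}(\Psi_0X).
\]
The last group vanishes if $m\leq n+1$. Applying this to the restrictions of $X$ to the subsets of each $S$, we see that $\Psi_{n+1}$ preserves $m$-fold extensions for $m\leq n+1$. On the other hand, $Z$ is an $(n+2)$-fold extension, and $\Psi_0Z$ is $\Z$ at the vertex $\emptyset$ and zero elsewhere. So $H^1(\Psi_{n+1}Z)\cong\Z$.

Finally, let $\Phi(X,v)$ be the colimit of $\Psi_{n+1}$ over the finite bipointed subsets of $X$. Every $m$-fold extension is a directed union of finite ones: given a finite subcube, add preimages of the elements of its limits $M_S$, in order of increasing $|S|$. As directed colimits commute with finite limits, $\Phi$ has the required properties.
\end{proof}

\begin{theorem}\label{hierarchy}
For each $n\geq1$ there is a two-sorted variety with a subvariety such that $\Gamma$ is admissible, satisfies {\rm(E4)}, {\rm(M)} and {\rm(B)}, and has height exactly $n$.
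\end{theorem}
\begin{proof}
Take $\Phi$ as in Lemma \ref{functor}. An object of $\Cc$ consists of sets $X$ and $U$, a map $U\to X^2$ with a section $\sigma$, and an action of $\Phi(X,v)$ on the fibre $U_v$ for each $v\in X^2$. Morphisms are the equivariant pairs of maps which commute with the projections and with $\sigma$.

We check that $\Cc$ is a variety. Let $F_r$ be $\{0,\dots,r+1\}$, bipointed by $(0,1)$. Each $\phi\in\Phi(F_r)$ defines an operation $U\times X^r\to U$, as follows. An element $u\in U_v$ and an $r$-tuple in $X$ determine a map $F_r\to(X,v)$, and we let the image of $\phi$ act on $u$. Since $\Phi$ preserves surjections and directed unions, every element of $\Phi(X,v)$ is such an image. So $\Cc$ is a full category of algebras, clearly closed under products and subalgebras.

By Birkhoff's theorem it remains to consider a quotient $(X/R,U/R')$. Let $u\in U_v$ and $u'\in U_{v'}$ be $R'$-related, and let $\phi\in\Phi(X,v)$ and $\phi'\in\Phi(X,v')$ have the same image in $\Phi(X/R,\bar v)$. As $\Phi$ preserves double extensions, $(\phi,\phi')$ lifts to $\Phi(R,(v,v'))$. This group acts on the fibre containing $(u,u')$ of the subalgebra $(R,R')$ of $(X,U)^2$. Hence $\phi u\,R'\,\phi'u'$, and the actions descend to the quotient.

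Let $\Xc$ be the subvariety of trivial actions. Then $I$ leaves $X$ unchanged and replaces each $U_v$ by its set of orbits. Since $\Phi$ preserves surjections, a surjective homomorphism maps each orbit onto an orbit. This gives (B). For the same reason, if $Y\to IB$ is a surjection in $\Xc$, then the orbits of $B\times_{IB}Y$ are the fibres of its projection to $Y$. So $\Gamma$ is admissible. Conditions (E4) and (M) hold in any variety.

Every algebra $(X,U)$ is a quotient of one with free actions, namely the one with fibres $\Phi(X,v)\times U_v$. So the actions on a projective algebra are free. Let $Q=(X,U)\in\Pc_k$ be projective, with $2\leq k\leq n+1$, and let $v\in(LX)^2$. The bipointed sets $(X_S,v_S)$, together with $(LX,v)$, form a $k$-fold extension, which $\Phi$ preserves. Hence the groups $G_S=\Phi(X_S,v_S)$ form an object of $\Pc_k$, and $\Phi(LX,v)\to LG$ is surjective. By Lemma \ref{orbits}, applied to the fibres over each $v$, the functor $I$ preserves $LQ$. By Theorem \ref{varieties}, the height is at least $n$.

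For each proper subset $S$ of $[n+2]$, let $Q_S$ be the free algebra on the set $Z_S$ of generators of the first sort. Its fibre over $v\in Z_S^2$ is $\Phi(Z_S,v)$, acting on itself. The $Q_S$ form a projective object $Q$ of $\Pc_{n+2}$. Indeed, for non-empty $S$, a compatible family $(v_T,\phi_T)_{T\subsetneq S}$ lifts to $Q_S$: first lift the $v_T$ to $Z_S^2$, and then use that $\Phi$ preserves $|S|$-fold extensions. All fibres of all the $IQ_S$ are singletons, hence so are those of $\lim IQ$. But the first sort of $LQ$ is $Z_{[n+2]}$, and the fibre of $ILQ$ over the pair of constant functions is the cokernel of $\Phi Z_{[n+2]}\to M_{[n+2]}\Phi Z$, which is non-zero. So $I$ does not preserve $LQ$, and the height is exactly $n$.
\end{proof}

\begin{remark}
Theorem \ref{hierarchy} shows that one cannot simply delete (E5) from the hypotheses of \cite[Theorem 3.10]{Ev}, even if one gives up normality in the conclusion. It also shows that normality is essential for the implication (2)$\Rightarrow$(3) of Theorem \ref{normal}. We have kept condition (M) throughout. It is part of the conclusion of both of those theorems, and our results say nothing about chains in which some extensions fail to be monadic.
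\end{remark}

\end{document}
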